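\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,array}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}

\title{One long cycle forces almost all shorter lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the edges of a Hamiltonian Berge cycle in an $n$-vertex
$r$-uniform hypergraph contain Berge cycles of all lengths from $O(n/r)$ to
$n-O(n/r)$. No extra edge is needed, and neither error term can be lowered
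in order of magnitude. Once $r$ exceeds a constant multiple of $\sqrt n$,
the range begins at $2$. This is a case of a theorem on graphs with two
further consequences. First, every graph with independence number $\alpha$
and circumference $c$ has cycles of all lengths from $O(\alpha)$ to
$c-O(\alpha)$. Second, in a graph of minimum degree $\delta$, a cycle of
length $c$ forces all lengths of the same parity from $O(n/\delta)$ to
$c-O(n/\delta)$. This extends a theorem of Gould, Haxell and Scott from
linear to arbitrary minimum degree, with error of optimal order. The proof
shows that a cycle which cannot be shortened locally by a small amount can
be rerouted to give a long arithmetic progression of lengths.
\end{abstract}

\maketitle

\section{Introduction}

Graphs and hypergraphs are finite and have no repeated edges. A
\emph{Berge cycle} of length $\ell\ge2$ consists of $\ell$ distinct
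vertices in cyclic order and $\ell$ distinct hyperedges, the $i$th of which
contains the $i$th vertex and its successor. In an $n$-vertex hypergraph it
is \emph{Hamiltonian} when $\ell=n$, and the hypergraph is
\emph{Berge-pancyclic} when all the lengths $2,\ldots,n$ occur. Berge
cycles of length $\ell$ correspond to cycles of length $2\ell$ in the
bipartite incidence graph.

Since the work of Bondy~\cite{Bondy}, a recurring question has been how
much must be added to Hamiltonicity to force the other cycle lengths. For
Berge cycles, Bailey, Li and Luo~\cite{BLL} and Bailey, Hollars, Li and
Luo~\cite{BHLL} showed that the Dirac-type degree conditions suffice for
large $n$. Answering a question from~\cite{BHLL}, Shin~\cite{Shin} proved
that in uniformity $\lfloor(n-1)/2\rfloor$, with $n$ large, a single edge
outside a Hamiltonian cycle is enough. Hu and Sun~\cite{HuSun} obtained all
even lengths in Hamiltonian bipartite graphs on $2n$ vertices with minimum
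degree at least $n/3+4$. These results need either many edges or edges of
linear size. The question behind them makes sense in every uniformity.

\begin{problem}\label{prob}
Which lengths are forced by the edges of one Hamiltonian Berge cycle in an
$n$-vertex $r$-uniform hypergraph?
\end{problem}

We answer it, up to the value of an absolute constant, through a theorem on
graphs.

\begin{maintheorem}[Interpolation of cycle lengths]\label{thm:main}
There is an absolute constant $K$ with the following property. Let $G$ be
an $n$-vertex graph and $k$ a positive integer. Suppose that the vertex set
of every $k$-vertex path in $G$
\begin{enumerate}[label=\textup{(\alph*)}]
\item spans at least $Kk$ edges of $G$, or
\item contains at least $k/4$ vertices of degree at least $n/k$ in $G$.
\end{enumerate}
If $G$ has a cycle of length $c$, then every edge of that cycle lies on a
cycle of length $\ell$ whenever
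\[
        Kk\le\ell\le c-Kk,\qquad \ell\equiv c\pmod2.
\]
\end{maintheorem}

In the next three statements, $K_0$ is a sufficiently large absolute
constant.

\begin{theorem}[Berge cycles in every uniformity]\label{thm:berge}
Suppose that an $n$-vertex hypergraph has a Berge cycle of length $c$ whose
edges have size at least $r$. Then these edges contain Berge cycles of all
lengths $\ell$ with
\[
        K_0n/r\le\ell\le c-K_0n/r.
\]
If $c=n$ and $r\ge K_0\sqrt n$, they contain all lengths from $2$ to
$n-K_0n/r$.
\end{theorem}

Thus a large constant uniformity already forces all but a small proportion
of the lengths, and uniformity $\varepsilon n$ forces all but the top
$O(1/\varepsilon)$. The theorem does not recover those last few lengths in
the setting of~\cite{Shin}. In smaller uniformities they can be absent.

\begin{theorem}[Independence number]\label{thm:alpha}
Every graph with independence number $\alpha$ and circumference $c$ has
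cycles of all lengths $\ell$ with $K_0\alpha\le\ell\le c-K_0\alpha$.
\end{theorem}

Dragani\'c, Munh\'a Correia and Sudakov~\cite{DMS} settled a conjecture of
Erd\H{o}s by proving that Hamiltonian graphs with $n\ge(2+o(1))\alpha^2$
are pancyclic. Keevash and Sudakov~\cite{KS} reached the same conclusion
when the minimum degree is at least $600\alpha$. Theorem~\ref{thm:alpha}
has no hypothesis on the order or the degrees. It shows that every
Hamiltonian graph misses only $O(\alpha)$ lengths, and this order is best
possible.

\begin{theorem}[Minimum degree]\label{thm:degree}
If an $n$-vertex graph of minimum degree $\delta\ge1$ has a cycle of length
$c$, then it has cycles of all lengths $\ell\equiv c\pmod 2$ with
\[
        K_0n/\delta\le\ell\le c-K_0n/\delta.
\]
If $c$ is even and $\delta\ge K_0\sqrt n$, the lower bound can be replaced
by $4$.
\end{theorem}

The closest earlier result is due to Gould, Haxell and Scott~\cite{GHS};
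see also~\cite{NS}. For $\delta\ge\varepsilon n$ and large $n$ they proved
this conclusion with error $O(\varepsilon^{-5})$, where we obtain
$O(\varepsilon^{-1})$. For bounded degrees, Jacobson and Lehel (in the
regular case) and Verstra\"ete conjectured that Hamiltonian graphs with
$\delta\ge3$ have $\Omega(n)$ cycle lengths. Buci\'c, Gishboliner and
Sudakov~\cite{BGS}, who give the history, found $n^{1-o(1)}$ lengths.
Theorem~\ref{thm:degree} gives $(1/2-O(1/\delta))n$ lengths and locates
them. The $\delta$-regular example of Jacobson and Lehel has
$(1/2-1/\delta)n+O(\delta)$ lengths, so for large fixed $\delta$ the main
term and the order of the second term are both correct.

The loss at the top of Theorems~\ref{thm:berge} and~\ref{thm:degree} cannot
be avoided. Zhan~\cite{Zhan} constructed Hamiltonian graphs that miss
$\Omega(\sqrt{n/\delta})$ lengths just below $n$. In
Section~\ref{sec:sharp} we modify that construction so that a congruence
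obstruction persists to depth $\Omega(n/\delta)$.

The parts of the proof are listed in Table~\ref{tab:map}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.14}
\begin{tabular}{@{}P{0.38\linewidth}P{0.54\linewidth}@{}}
\toprule
Task & Method \\
\midrule
Small differences (Section~\ref{sec:connectivity})
& Even cycles and theta graphs, inserted through a highly linked set.\\
A long progression (Section~\ref{sec:rigid})
& Monotone families of chords, a heavy cycle, and a sumset lemma.\\
An interval of lengths (Section~\ref{sec:descent})
& Greedy shortening in thirty disjoint parts of the cycle.\\
Sharpness (Section~\ref{sec:sharp})
& Rings of dense pieces and a congruence invariant.\\
\bottomrule
\end{tabular}
\caption{Outline of the argument.}
\label{tab:map}
\end{table}

We choose thirty disjoint parts of the cycle and shorten each one
repeatedly, always by the least possible even amount. Let $M$ be the
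largest amount ever used. Just before that move, the part concerned has no
smaller move. We show that its chords are then locally monotone, and that
this yields an arithmetic progression of lengths of width at least $M$. The
progression fills the gaps between the lengths produced in the other parts.
The idea of adding finely and coarsely spaced lengths from different parts
of a cycle is taken from~\cite{BGS}. Here the graph determines the scale
$M$, and only a bounded number of scales are needed. This is why no factor
growing with $n$ is lost.

\section{Preliminaries}\label{sec:prelim}

Disjoint subgraphs are vertex-disjoint, and $|\Gamma|$ is the number of
vertices of a graph $\Gamma$. Its \emph{density} is its number of edges
divided by $|\Gamma|$. The \emph{width} of a finite nonempty set
$A\subseteq\Z$ is $\max A-\min A$, and $q(A)$ is the greatest common
divisor of its differences. We write $A+B=\{a+b:a\in A,\ b\in B\}$. Besides
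the theorems of Menger and Tur\'an, we use four published results.

\begin{theorem}[Kneser~\cite{Kneser}]\label{thm:kneser}
If $A,B$ are nonempty subsets of a finite abelian group and $A+B$ has
trivial stabilizer, then $|A+B|\ge|A|+|B|-1$.
\end{theorem}

\begin{theorem}[K\"uhn--Osthus~\cite{KO}]\label{thm:KO}
For every $h$ there is $f(h)$ such that the vertex set of any
$f(h)$-connected graph has a partition $S\cup T$ in which both parts induce
$h$-connected graphs and each vertex of $S$ has at least $h$ neighbors in
$T$.
\end{theorem}

\begin{theorem}[Thomas--Wollan~\cite{TW}]\label{thm:TW}
In a $10h$-connected graph, any $h$ disjoint pairs of vertices can be
joined by $h$ disjoint paths.
\end{theorem}

\begin{theorem}[Bondy--Simonovits~\cite{BS}]\label{thm:BS}
A graph with $N$ vertices and more than $200N^{3/2}$ edges has a cycle of
length $2\ell$ for every integer $2\le\ell\le2\sqrt N$.
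\end{theorem}

The first lemma is Mader's argument~\cite{Mader} with weights.

\begin{lemma}[Connected subgraphs]\label{lem:mader}
Let $h\ge2$ and $w\ge h^2\mu$. Let $\Gamma$ be a nonempty graph with edge
weights in $(0,\mu]$ and total weight at least $w|\Gamma|$. Then $\Gamma$
has an $h$-connected subgraph in which all weighted degrees exceed $w$.
\end{lemma}

\begin{proof}
Consider the sets $U$ of at least $h$ vertices that span weight more than
$w(|U|-h+1)$. The whole vertex set is one, since $\mu|\Gamma|/2\ge w$. Take
a minimal such $U$. A set of $h$ vertices spans weight at most $w$, so
$|U|>h$. Minimality then shows that all weighted degrees in $U$ exceed $w$.
If $\Gamma[U]$ is not $h$-connected, its edges are covered by proper
subsets $U_1,U_2$ of size at least $h$ with union $U$ and
$|U_1\cap U_2|=h-1$. Its weight is then at most
$w(|U_1|+|U_2|-2h+2)=w(|U|-h+1)$, a contradiction.
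\end{proof}

\begin{lemma}[Splitting into intervals]\label{lem:split}
Let a graph have $N\ge1$ vertices and $e$ edges, and let its vertex set be
partitioned into at most three linearly ordered classes. Let $t$ be a
positive integer with $e\ge32tN$. Then there are $t$ disjoint sets, each a
union of at most two intervals of the classes, such that each has at most
$N/t$ vertices and spans at least $e/(2^{12}t^2)$ edges. In particular,
each induces density at least $e/(2^{12}tN)$.
\end{lemma}

\begin{proof}
Give $v$ the weight $1/N+\deg(v)/(2e)$. The total weight is $2$, and each
weight is at most $N/e\le1/(32t)$. Run through each class, ending an
interval as soon as its weight reaches $1/(32t)$. This gives at most $67t$
intervals of weight at most $1/(16t)$. Each has at most $N/(16t)$ vertices
and meets at most $e/(8t)$ edges.

Choose the sets one at a time. While fewer than $2t$ intervals have been
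used, at least $3e/4$ edges avoid them. There are at most
$\binom{67t+1}2\le2278t^2$ choices of one or two unused intervals, so some
choice spans at least $e/(2^{12}t^2)$ edges.
\end{proof}

Lev~\cite{Lev} found long intervals in sums of large sets with $q(A)=1$. We
need a version for sets of unrelated sizes and arbitrary $q(A)$. The second
half of the proof follows the usual method for results of this kind.

\begin{lemma}[Sums of many sets]\label{lem:sumset}
Let $A_1,\ldots,A_t\subseteq\Z$ each have at least two elements and width
at most $L$. If $W=\sum_i|A_i|\ge5000L$, then $A_1+\cdots+A_t$ contains an
arithmetic progression of width at least $W/144$ whose difference divides
some $q(A_i)$.
\end{lemma}

\begin{proof}
Translate the sets to have minimum $0$. The \emph{size} of a family will
mean the sum of the cardinalities of its members. Let $W_q$ be the size of
the family of sets with $q\mid q(A_i)$, and choose $q$ to maximize $qW_q$.
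Keep only those sets and divide them by $q$. The new family has size
$W'\ge W/q$. For every $j\ge2$, its members $A$ with $j\mid q(A)$ have
total size at most $W'/j$.

Take a maximal collection of disjoint groups of one or two members such
that the sum $B$ of each group has $q(B)=1$. For any two remaining members
$A,A'$, equal or not, $q(A)$ and $q(A')$ have a common divisor $j\ge2$. The
size $W''$ of the remainder therefore satisfies
$(W'')^2\le\sum_{j\ge2}(W'/j)^2$, so $W''\le5W'/6$. Hence the sums $B$ form
a family of size $V\ge W'/12$. They have width at most $D=2L/q$, and
$V\ge200D$. It suffices to find an interval of width $V/12$ in their sum.

We claim that the sum of any subfamily of size at least $4D$ meets every
residue class modulo any positive integer $l\le D$. Otherwise, factoring
$\Z/l\Z$ by the stabilizer of this sum gives a group $\Z/h\Z$, with
$2\le h\le D$, in which the sum and all its partial sums have trivial
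stabilizer. The image of $B$ there has at least $\max\{2,h|B|/(2D)\}$
elements. Theorem~\ref{thm:kneser} gives $h\ge1+\sum_Bh|B|/(4D)\ge1+h$,
which is absurd.

Divide the sets $B$ into two families of size at least $V/3\ge60D$. This is
possible because $|B|\le2D$. Consider one family, and let $\Lambda\ge V/6$
be the sum of its widths. Order it by decreasing ratio of cardinality to
width. The shortest initial segment of size at least $4D$ has size at most
$6D$, so it contributes at most $\Lambda/10$ to $\Lambda$. By the claim,
adding a later set of width $l$ enlarges the sum by at least one element in
each class modulo $l$. The full sum thus omits at most $\Lambda/10$
integers of $[0,\Lambda]$.

Let $S_i\subseteq[0,\Lambda_i]$ be the sums of the two families, where
$\Lambda_1\le\Lambda_2$. By averaging, some interval
$[a,a+\Lambda_1-1]$ has at most $\Lambda_1/5$ integers outside $S_2$. If
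$0.3\Lambda_1\le z<\Lambda_1$, then one of the $z+1$ choices of $u\in[0,z]$
has $u\in S_1$ and $a+z-u\in S_2$. So $S_1+S_2$ contains an interval of
width at least $0.7\Lambda_1-2\ge V/12$.
\end{proof}

\section{Frames and links}\label{sec:frames}

\begin{definition}[Frames]
A \emph{frame} on a cycle $C$ of $G$ is a subgraph $R$ of $G$ such that
$R\cap C$ consists of one or two disjoint paths, called \emph{strands}. The
other vertices of $R$ are \emph{spare}. We write $\nu(R)$ for the number of
strand vertices, and number each strand consecutively by \emph{positions}.
A \emph{subframe} is a frame on $C$ contained in $R$.

A \emph{switch} of $R$ is a cycle $C'\subseteq C\cup R$ containing all
edges of $C$ outside $R$. Its \emph{change} is $|C'|-|C|$, and its
\emph{loss} is $|C|-|C'|$. It is a \emph{rerouting} if $C'\cap R$ consists
of paths with the same pairs of ends as the strands. Let $\Sigma^*(R)$ and
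$\Sigma(R)$ be the sets of changes of switches and of reroutings,
respectively. A \emph{step} is a rerouting that has positive even loss and
uses at most four spare vertices.
\end{definition}

After a rerouting, $R$ is a frame on the new cycle. If $R$ has one strand,
every switch is a rerouting. If the spare vertices are independent in $R$,
a switch uses at most $\nu(R)$ of them, so
\begin{equation}\label{eq:bound}
        \Sigma^*(R)\subseteq[-\nu(R),\nu(R)].
\end{equation}
A switch in one frame leaves the strands of any disjoint frame intact, and
these can then be rerouted. For disjoint frames $R_0,\ldots,R_t$ on $C$,
every element of
\begin{equation}\label{eq:compose}
        |C|+\Sigma^*(R_0)+\Sigma(R_1)+\cdots+\Sigma(R_t)
\end{equation}
is therefore the length of a cycle containing all edges of $C$ outside the
frames. Likewise $\Sigma(R_1)+\cdots+\Sigma(R_t)\subseteq\Sigma(R)$ for
disjoint subframes of $R$.

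\begin{definition}[Links]
A \emph{link system} in a frame is a family of paths in the frame, called
\emph{links}, of a common length $\lambda\in\{1,2\}$. Each is directed from
a \emph{tail} to a \emph{head}, both on the strands. Different links have
different unordered pairs of ends. If $\lambda=2$, the middle vertices are
spare, and links with the same middle vertex have the same tail.

A frame with a link system is \emph{clean} if it is the union of its
strands and links, and
\begin{enumerate}[label=\textup{(\roman*)}]
\item no link has its ends at distance at most $2$ along a strand;
\item the positions of all tails are congruent modulo $4$, as are those of
all heads;
\item if there are two strands, every link has an end on each.
\end{enumerate}
\end{definition}

A clean frame with two strands is bipartite. Indeed, by (ii) and (iii) the
strands can be properly two-colored so that the ends of every link have
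different colors if $\lambda=1$ and equal colors if $\lambda=2$. The
symmetric difference of $C$ and a switch is a subgraph of the frame with
even degrees, so in this case it has an even number of edges. Consequently,
for every clean frame $R$,
\begin{equation}\label{eq:parity}
        \text{every odd element of $\Sigma^*(R)$ belongs to $\Sigma(R)$.}
\end{equation}

\begin{definition}[Cells]
A \emph{cell} of $R$ is either a single spare vertex, or a subtree of $R$
formed by a subpath of a strand and some spare leaves attached to it. In
the second case it is an \emph{$s$-cell} if the subpath has at most $s$
vertices, and the \emph{base} of a vertex of the cell is the nearest vertex
of the subpath. A \emph{cell graph} is a simple graph whose vertices are
disjoint cells, together with a choice, for each of its edges, of an edge
of $R$ joining the two cells.
\end{definition}

Disjoint paths or cycles of a cell graph \emph{lift} to disjoint paths or
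cycles of $R$: use the chosen edges and join their ends inside the cells.

\section{Reroutings from connectivity}\label{sec:connectivity}

Throughout this section, $R$ is a frame on $C$ whose spare vertices are
independent in $R$.

\begin{lemma}[Insertion]\label{lem:insert}
There is an absolute integer $a_0\ge1$ such that every cell graph of $R$
with density at least $a_0$ has a $36$-connected subgraph $S$ with the
following property. For any distinct cells $D_1,D_2$ of $S$ there are
vertices $u_i\in D_i$ and an integer $\sigma$ such that
$\sigma+\ell\in\Sigma(R)$ whenever $R$ has a $u_1$--$u_2$ path of length
$\ell$ with all its vertices in cells of $S$.
\end{lemma}

\begin{proof}
Put $h=\max\{40,f(40)\}$ and $a_0=(h+1)^2$. Lemma~\ref{lem:mader} gives an
$(h+1)$-connected subgraph $\Gamma$. At least $h$ of its cells meet the
strands, since spare vertices are independent. If some strand meets exactly
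one cell of $\Gamma$, delete that cell. On each strand that still meets
cells of $\Gamma$, call the first and last of them \emph{terminals}. Apply
Theorem~\ref{thm:KO} to obtain $40$-connected parts $S_0,T$, and let $S$ be
the graph induced by the nonterminal cells of $S_0$. It is $36$-connected.

The set $T$, the terminals and $D_1,D_2$ together induce a $40$-connected
graph. By Theorem~\ref{thm:TW}, it has disjoint paths joining the two
terminals of one strand to $D_1$ and $D_2$, and joining the terminals of
the other strand, if any, to each other. Lift these paths, stopping at the
first vertex $u_i$ reached in $D_i$. Extend them from the terminals along
the strands to the ends of the strands. A strand without terminals is left
unchanged. The resulting paths are disjoint and meet the cells of $S$ only
in $u_1,u_2$. Any path as in the statement completes them to a rerouting.
\end{proof}

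We insert two familiar configurations. Even cycles are used to adjust
lengths by Liu and Montgomery~\cite{LM}, and theta graphs by Bondy and
Simonovits~\cite{BS} and Verstra\"ete~\cite{V}.

\begin{lemma}[Difference two]\label{lem:two}
If $R$ has density at least $a_0$, then $\Sigma(R)$ contains two numbers
that differ by $2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:insert} with single vertices as cells. The graph $S$
has minimum degree at least $3$, so it has a cycle of some even length
$2j$. Take $D_1,D_2$ at distance $j-1$ on this cycle.
\end{proof}

\begin{lemma}[A narrow set with small divisor]\label{lem:theta}
If $R$ has a cell graph of density at least $a_0$ consisting of $s$-cells,
then $\Sigma(R)$ contains a set $A$ of width at most $30s$ with $|A|\ge2$
and $q(A)\mid4$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:insert}. At each cell, order the incident
edges of $S$ by the position of the base of their end in that cell, keeping
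edges with the same end consecutive. Since $S$ has more than $6|S|$ edges,
some edge $IJ$ is not among the first three or last three at either end. We
can thus choose four distinct cells $I^-,I^+,J^-,J^+$ so that $II^-$
precedes and $II^+$ follows $IJ$ at $I$, and similarly at $J$.
Theorem~\ref{thm:TW} gives disjoint $I^-$--$J^-$ and $I^+$--$J^+$ paths in
$S-\{I,J\}$. Together with $I,J$ they form a cycle. Its lift $Z$ has at
most $s+2\le3s$ vertices in each cell.

Let $uv$ be the edge chosen for $IJ$, with $u\in I$. If the two edges of
$Z$ leaving $I$ have the same end in $I$, that end is $u$. Otherwise $Z$
contains the bases of their ends and the subpath between these, which
includes the base of $u$. The same holds for $v$. At most one of $u,v$ is
spare. Hence there is a path through $uv$ of length $\rho\in\{1,2\}$ that
meets $Z$ exactly in its ends $x\in I$ and $y\in J$.

On each of the two $x$--$y$ arcs of $Z$, choose a cell other than $I,J$ as
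close as possible to the middle of the arc. Call these cells $D_1,D_2$, and
take $u_1,u_2$ from Lemma~\ref{lem:insert}. Follow a path in $D_i$ from
$u_i$ until it first meets $Z$, at $z_i$. This vertex is within distance
$6s$ of a middle vertex of its arc. Its distances $x_i,y_i$ along the arc
to $x,y$ therefore differ by at most $13s$. There are $z_1$--$z_2$ paths of
lengths
\[
        x_1+x_2,\qquad y_1+y_2,\qquad x_1+\rho+y_2,\qquad y_1+\rho+x_2.
\]
They form a set of width at most $30s$. The sum of the last two exceeds the
sum of the first two by $2\rho$. So they are not all equal, and the
greatest common divisor of their differences divides $4$. A translate of
this set lies in $\Sigma(R)$.
\end{proof}

The next lemma passes a single switch through many heavy edges. The
rotation argument in its proof is due to Bondy and Fan~\cite{BF}.

\begin{lemma}[Heavy switch]\label{lem:heavy}
Let $\Gamma$ be a nonempty cell graph all of whose cells meet the strands.
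Give its edges weights in $(0,\mu]$ with total at least $w|\Gamma|$, where
$w\ge49\mu$. Then there are a switch $C'$ and a matching of $\Gamma$ of
weight at least $w/32$ with the following property. For each edge $IJ$ of
the matching, the vertices of $C'$ in $I\cup J$ form a subpath of
$C'\cap R$ with one end in $I$ and the other in $J$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:mader} to pass to a $7$-connected subgraph with weighted
degrees exceeding $w$. Its cells are cyclically ordered by $C$. Call the
paths of $C$ between consecutive cells \emph{gaps}. The edges of $C$
outside $R$ lie in at most two gaps. If there are two such gaps and they
end at a common cell, delete that cell, thereby merging them. We can now
choose two gaps, with four distinct end cells, which contain all edges of
$C$ outside $R$. Regard them as new edges $o_1,o_2$ of weight zero, and
delete any old edges parallel to them. The old edges that remain form a
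$4$-connected graph $\Gamma'$ with weighted degrees at least
$w-2\mu\ge w/2$.

Let $v_0v_1\cdots$ be a path of maximum weight in $\Gamma'$. It contains
every neighbor of $v_0$. For each such neighbor $v_i$, the edge
$v_{i-1}v_i$ is at least as heavy as $v_0v_i$, since exchanging them gives
another path. Closing at the last neighbor gives a cycle $Z$ of weight at
least $w/2$ with at least five vertices.

Join the four ends of $o_1,o_2$ to $Z$ by disjoint paths. They cut $Z$ into
four arcs, and two opposite arcs have total weight at least $w/4$. These
two arcs, the four paths and $o_1,o_2$ form either one cycle, or two
disjoint cycles $Z_1\ni o_1$ and $Z_2\ni o_2$. In the second case, say that
$Z_1$ has weight at least $w/8$. Take three disjoint $Z_1$--$Z_2$ paths in
$\Gamma'$. Their ends bound two consecutive segments of the path $Z_1-o_1$.
Replace the lighter segment by the two paths at its ends and the arc of
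$Z_2$ between them that contains $o_2$.

In both cases we have a cycle through $o_1,o_2$ of weight at least $w/16$.
Its other edges form two paths, and so contain a matching of weight at
least $w/32$. Lift the cycle, using the two gaps for $o_1,o_2$.
\end{proof}

\section{Frames without small steps}\label{sec:rigid}

\subsection{Monotone boxes}

For disjoint subpaths $I,J$ of the strands, the \emph{box} $X(I,J)$ is the
set of links with tail in $I$ and head in $J$. We identify such a link with
the point $(x,y)$ given by the positions of its tail and head. A
\emph{chain} is a set of points that can be ordered so that each coordinate
is weakly monotone.

\begin{lemma}[Four chains]\label{lem:chains}
Suppose that a clean frame has no step of loss less than $2L$, and let
$|I|,|J|\le L$. Then the links of $X(I,J)$ are internally disjoint, and
$X(I,J)$ is a union of four chains. In particular,
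$|X(I,J)|\le4(|I|+|J|)$.
\end{lemma}

\begin{proof}
If two of the links share a middle vertex, their heads are at a positive
distance divisible by $4$. Replacing the subpath between the heads by the
path through that vertex is a step of loss less than $L$.

We claim that every nonempty subset of the box contains a corner of its
bounding rectangle. If not, it contains points
\[
 (x_1,y'),\quad(x_2,y''),\quad(x',y_1),\quad(x'',y_2)
\]
with $x_1<x',x''<x_2$ and $y_1<y',y''<y_2$. Replace the subpath
$I[x_1,x_2]$ by the first two links and $J[y',y'']$. Replace $J[y_1,y_2]$
by the last two links and $I[x',x'']$. This is a rerouting with loss
\[
 (x_2-x_1-|x'-x''|)+(y_2-y_1-|y'-y''|)-4\lambda.
\]
Each bracket is a multiple of $4$ in $[8,L)$. We have found a step of loss
less than $2L$, and the claim follows.

Now remove corner points one at a time. The points removed as corners of
any one of the four types form a chain. A chain in the box has fewer than
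$|I|+|J|$ points.
\end{proof}

\begin{lemma}[Lengths across a box]\label{lem:box}
Let $X\subseteq X(I,J)$ be a union of four chains whose links are
internally disjoint. For any $u\in I$ and $v\in J$, the $u$--$v$ paths in
the union of $I$, $J$ and the links of $X$ have at least $|X|/64$ distinct
lengths.
\end{lemma}

\begin{proof}
After reversing the numbering of $I$ or $J$ if necessary, there is a chain
of at least $|X|/16$ points $(x,y)$ with $x\ge u$ and $y\le v$. Call $x-y$
the \emph{offset} of a point. The path that uses the single link $(x,y)$
has length $v-u+\lambda+x-y$. If one coordinate increases along the chain
and the other decreases, the offsets are distinct and we are done.

Otherwise order the chain so that both coordinates weakly increase. The
points sharing a coordinate with the first point form an initial segment
lying in one row or one column. Remove this segment and repeat. Points
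within a segment have distinct offsets. Every point of a segment is
strictly smaller, in both coordinates, than every point two or more
segments later. Keep the odd-numbered or the even-numbered segments, so
that their sets of offsets $V_1,\ldots,V_t$ satisfy
$\sum_i|V_i|\ge|X|/32$.

Choose one link from each of $j$ of these segments, with offsets
$z_1,\ldots,z_j$ in order. If $j$ is odd, moving forward along $I$ and $J$
and crossing at the chosen links gives a $u$--$v$ path of length $v-u$ plus
\[
        j\lambda+z_1-z_2+\cdots+(-1)^{j-1}z_j.
\]
Let $E_i$ and $O_i$ be the sets of values of this expression for even and
odd $j$, using only the first $i$ segments. Thus $E_0=\{0\}$,
$O_0=\varnothing$, and
\[
 O_i=O_{i-1}\cup(E_{i-1}+\lambda+V_i),\qquad
 E_i=E_{i-1}\cup(O_{i-1}+\lambda-V_i).
\]
Put $e=\max E_{i-1}$ and $o=\max O_{i-1}$, with $\max\varnothing=-\infty$.
For each $z\in V_i$ we have $e+\lambda+z>o$ or $o+\lambda-z>e$, because
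$\lambda>0$. Hence $|E_i|+|O_i|\ge|E_{i-1}|+|O_{i-1}|+|V_i|$. It follows
that
\[
        2|O_t|\ge|O_{t-1}|+\bigl(|E_{t-1}|+|V_t|-1\bigr)\ge\sum_i|V_i|.
        \qedhere
\]
\end{proof}

\subsection{Extraction of a progression}

Put $a_1=10^{12}a_0$. A frame $R$ is \emph{dense} if it has a link system
with at least $50a_1\nu(R)$ links.

\begin{proposition}[Small step or long progression]\label{prop:rigid}
Let $R$ contain three disjoint dense subframes, each with at most $b$
strand vertices. Let $M\ge2$, and suppose that $R$ has no step of loss less
than $M$. Then $R$ has disjoint clean subframes $R',R''$, each with at most
$b$ strand vertices, such that $\Sigma(R')+\Sigma^*(R'')$ contains a
progression of difference $4$ and width at least $M$.
\end{proposition}

\begin{proof}
Let $L\ge1$ be the power of two with $2L\le M<4L$.

\smallskip\noindent\emph{Cleaning.}
Consider one of the dense subframes, with $N$ strand vertices. Discard the
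at most $2N$ links whose ends are within distance $2$ along a strand. Sort
the rest by the residues of tail and head modulo $4$, and by the set of
strands they meet. Keep the largest of these at most $48$ classes and the
strands it meets. This gives a clean subframe with at least $a_1$ links per
strand vertex.

A link with ends at distance less than $L$ along a strand is a shortcut
with loss in $[1,L)$. If two of the three clean subframes had such links,
then one of these shortcuts, or both together, would be a step of $R$ with
loss less than $2L$. We may therefore keep two clean subframes without such
links.

\smallskip\noindent\emph{Choice of a scale.}
Consider either of them, now with $N$ strand vertices and $e\ge a_1N$
links. For each power of two $s\le L$, cut each strand from its beginning
into \emph{$s$-blocks} of $s$ vertices, the last possibly shorter. These
partitions are nested. Every link lies in an \emph{$s$-box}, that is, in
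the box of an ordered pair of distinct $s$-blocks. If $N<L$, there are at
most two $L$-boxes, and Lemma~\ref{lem:chains} gives $e\le8N$. So $N\ge L$,
and there are at most $3N/s$ blocks at scale $s$. Attaching each middle
vertex to its tail turns the $s$-blocks into disjoint $s$-cells. The last
edge of each link joins two of these cells.

Let $g\le L$ be the largest power of two for which at least $e/130$ of the
$g$-boxes are nonempty. It exists because there are $e$ nonempty $1$-boxes.
Name the two subframes $R',R''$ so that their values of $g$ satisfy
$g'\ge g''$.

\smallskip\noindent\emph{The fine progression.}
In $R'$, join two $g'$-cells when a link runs between them. This cell graph
has density at least $a_1g'/780\ge2^{12}\cdot10^5g'a_0$. Order the cells
along the strands and apply Lemma~\ref{lem:split} with $t=10^5g'$. The
unions of the cells in the resulting sets induce $t$ disjoint subframes,
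each with a cell graph of density at least $a_0$. Lemma~\ref{lem:theta}
gives a set of changes of width at most $30g'$ in each. As
$2t\ge5000\cdot30g'$, Lemma~\ref{lem:sumset} gives a progression in
$\Sigma(R')$ of width at least $1000g'$ with difference dividing $4$. Hence
\begin{equation}\label{eq:fine}
 \text{$\Sigma(R')$ contains a progression of difference $4$ and width at
 least $100g'$.}
\end{equation}
If $g'=L$, we are done, since $0\in\Sigma^*(R'')$. So assume that
$2g''\le L$.

\smallskip\noindent\emph{The coarse progression.}
Now let $N,e$ refer to $R''$. Call a $2g''$-box \emph{crowded} if it has at
least $66$ links. Fewer than $e/130$ of the $2g''$-boxes are nonempty, so
the crowded ones contain at least $e/2$ links. Join two $L$-cells if one of
the two $L$-boxes between them contains a crowded box. Assign to this edge
the largest such $L$-box, and take its number of links as the weight. The
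weights are at most $8L$ by Lemma~\ref{lem:chains}, and their total is at
least $e/4$. Lemma~\ref{lem:heavy} applies with $w=a_1L/12$. It gives a
switch $C'$ and a matching of weight at least $a_1L/384$.

Consider an edge of the matching, with assigned box $X=X(I,J)$. The switch
crosses its two cells in a single subpath. Let $u\in I$ and $v\in J$ be the
bases of the ends of that subpath. At most one link of $X$ has one of those
ends as its middle vertex; discard it. Every $u$--$v$ path formed from
$I,J$ and the remaining links of $X$ stays within the two cells. After
adding the pendant edges to the ends where necessary, it can replace the
subpath.

Let $A_X$ be the set of lengths of these $u$--$v$ paths. Then
$A_X\subseteq[0,4L]$, and Lemma~\ref{lem:box} gives
$|A_X|\ge(|X|-1)/64\ge|X|/65$. Apply that lemma also to the at least $65$
remaining links of a crowded box inside $X$. It gives two paths of
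different lengths. They agree outside the two $2g''$-cells of the crowded
box, and each has at most $8g''$ edges within their union. Thus
$|A_X|\ge2$ and $q(A_X)\le8g''$.

Replacements at different matching edges are independent, so
$\Sigma^*(R'')$ contains a translate of the sum of the sets $A_X$. Their
cardinalities add up to at least $a_1L/(384\cdot65)\ge5000\cdot4L$. By
Lemma~\ref{lem:sumset}, $\Sigma^*(R'')$ contains a progression of
difference $q\le8g''$ and width at least $100L$. Keeping every fourth term
leaves difference $4q\le32g''\le16L$ and width at least $84L$. Its sum with
the progression in~\eqref{eq:fine} is a progression of difference $4$ and
width greater than $M$.
\end{proof}

\section{Descent from a long cycle}\label{sec:descent}

In this section $G,n,k$ satisfy the hypothesis of Theorem~\ref{thm:main}.
We put $b=K_1k$, where $K_1$ is an absolute integer fixed in the next
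proof. The integer $K$ is then taken sufficiently large in terms of $K_1$.
Fix a cycle $C$ of length $m\ge Kk$ and an edge $f$ of $C$.

\begin{lemma}[Supply of frames]\label{lem:supply}
There are thirty disjoint frames on $C$, none containing $f$, such that
each of them, say $R$, has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\Sigma(R)\cap[-b,b]$ contains two numbers that differ by $2$.
\item After any sequence of steps of total loss less than $b$, the frame
$R$ has three disjoint dense subframes, each with at most $b$ strand
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{rich} if its degree in $G$ is at least $n/k$.

Suppose first that $C$ has fewer than $m/1000$ rich vertices. Take the
subgraphs induced by thirty disjoint subpaths of $C-f$ with
$\lfloor m/30\rfloor$ vertices each. After a loss less than $b$, the strand
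of such a frame still contains at least $m/(50k)$ disjoint $k$-vertex
paths. Their vertices lie on $C$, so at most $m/(250k)$ of these paths
satisfy~(b). At least three satisfy~(a). They induce dense subframes, with
their edges as links. This proves~(ii). Applying Lemma~\ref{lem:two}
and~\eqref{eq:bound} to one such subframe, before any step is made,
proves~(i).

Suppose now that $C$ has at least $m/1000$ rich vertices. Put
$d=\lfloor n/(2k)\rfloor\ge n/(4k)$. Let each rich vertex of $C$ select $d$
incident edges outside $C$. Assign each selected edge to one vertex that
selected it, its \emph{owner}. At least $md/2000\ge Kn/8000$ edges are
selected. Order $V(C)$ along $C-f$, order the other vertices arbitrarily as
a second class, and apply Lemma~\ref{lem:split} to the selected edges with
$t=30$. Each resulting set, with its selected edges and the edges of $C-f$
within its intervals, is a frame $R$. It has at least $\gamma md$ selected
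edges, where $\gamma>0$ is absolute, and its spare vertices are
independent.

For (i), note that $R$ has at most $n$ vertices and at least
$\gamma mn/(4k)$ edges. Apply Lemma~\ref{lem:split} to $R$, with the
strands and the set of spare vertices as classes and with
$t=\lfloor\gamma m/(2^{14}a_0k)\rfloor$. We obtain $t$ disjoint subframes
of density at least $a_0$. One has at most $m/t\le2^{15}a_0k/\gamma$ strand
vertices, which is at most $b$ for large $K_1$. Now use Lemma~\ref{lem:two}
and~\eqref{eq:bound}.

For (ii), there have been at most $b/2$ steps, each bringing at most four
vertices onto the strands. So at most $3b$ vertices have left the strands,
and at least $\gamma md-3bd\ge\gamma md/2$ selected edges of $R$ have their
owners on the current strands. We claim that there is a link system with at
least $\gamma'm^2/k$ links, where $\gamma'=2^{-12}\gamma^2$. If at least
half of these edges have both ends on the strands, they form such a system,
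because $d\ge m/(4k)$.

Otherwise $e_1\ge\gamma md/4$ of them end at spare vertices. Put
$\Delta=e_1/(2n)$, so that $2\le\Delta\le d$. Discard the spare vertices
incident with fewer than $\Delta$ of these edges. At least $e_1/2$ edges
remain. Let each remaining spare vertex independently pick a uniformly
random neighbor along them. Fix an owner $x$ of $d_x\le d$ remaining edges,
and reveal the picks of their spare ends one at a time. Each of the first
$\min\{d_x,\lfloor\Delta/2\rfloor\}$ picks differs from $x$ and from all
earlier picks with probability at least $1/2$. The expected number of
distinct picks other than $x$ is thus at least $d_x\Delta/(8d)$. Each gives
a path of length two from the picked vertex to $x$, and the middle vertex
of such a path determines its tail. Sum over $x$ and keep one path for each
unordered pair of ends. For some outcome this gives a link system of size
at least
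\[
        \frac12\cdot\frac{e_1}2\cdot\frac{\Delta}{8d}
        =\frac{e_1^2}{64nd}\ge\frac{\gamma'm^2}{k},
\]
as claimed.

The pairs of ends of the links form a graph on at most $m$ strand vertices.
Apply Lemma~\ref{lem:split} to it with
$t=\lfloor\gamma'm/(2^{12}\cdot50a_1k)\rfloor\ge3$. Each resulting set,
with its strand edges and the links having both ends in it, is a dense
subframe. These subframes are disjoint, since a middle vertex determines
its tail. Each has at most $m/t\le2^{13}\cdot50a_1k/\gamma'$ strand
vertices, which is at most $b$ for large $K_1$.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
For every even $s\in[6b,22b]$, the edge $f$ lies on a cycle of length
$m-s$.
\end{proposition}

\begin{proof}
Let $R_1,\ldots,R_{30}$ be the frames from Lemma~\ref{lem:supply}. If some
$\Sigma(R_i)$ contains an odd number in $[-2b,2b]$, number the frames so
that $\Sigma(R_1)$ does.

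Treat each of $R_3,\ldots,R_{30}$ separately. Repeatedly make a step of
least possible loss, and stop once the total loss in that frame is at least
$b$. A step is always available before then. Otherwise
Proposition~\ref{prop:rigid} would apply with $M>4b$,
whereas~\eqref{eq:bound} confines its progression to $[-2b,2b]$. Let $M$ be
the largest loss of any step made, and suppose that it occurs in $R_3$.

Stop the process in $R_3$ just before that step, when the total change is
an even number $\sigma\in(-b,0]$. At this moment $R_3$ has no step of loss
less than $M$. Let $R',R''$ be the subframes given by
Proposition~\ref{prop:rigid}, and take
$\tau,\tau+2\in\Sigma(R_2)\cap[-b,b]$. Then
\[
        \sigma+\Sigma(R')+\Sigma^*(R'')+\{\tau,\tau+2\}
\]
contains a progression $P\subseteq[-4b,3b]$ of difference $2$ and width at
least $M$.

Make the steps in $R_4,\ldots,R_{30}$ one after another, and let $\Omega$
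be the set of cumulative changes. It consists of even numbers, runs from
$0$ to a number at most $-27b$, and has consecutive differences at most
$M$. Hence $P+\Omega$ contains every integer of $[-24b,-4b]$ having the
parity of $P$. By~\eqref{eq:compose}, applied to the cycle rerouted in
$R_3$, every element of $m+P+\Omega+\Sigma(R_1)$ is the length of a cycle
through $f$. If $P$ consists of even numbers, we are done.

Otherwise $\tau$ is odd, or $\Sigma(R')$ or $\Sigma^*(R'')$ has an odd
element $\sigma'$. In the latter case~\eqref{eq:parity} shows that
$\sigma'$ is the change of a rerouting, so $\sigma+\sigma'$ is an odd
element of the original set $\Sigma(R_3)\cap[-2b,2b]$. In either case, our
numbering ensures that $\Sigma(R_1)$ has an odd element in $[-2b,2b]$.
Adding it to $P+\Omega$ gives every even integer of $[-22b,-6b]$.
\end{proof}

\section{Obstructions at the two ends}\label{sec:sharp}

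The examples for the lower end are standard. Arrange $t\ge3$ copies of
$K_{d+1}$ in a ring, joining consecutive copies by single disjoint edges.
The graph is Hamiltonian, has minimum degree at least $d$ and independence
number at most $t$, and has no cycle length strictly between $d+1$ and
$2t$. For $d\le t$ it therefore misses $\Omega(t)$ lengths. For larger
degrees, a balanced blow-up of an odd cycle has no odd cycle shorter than
$2n/\delta$.

For hypergraphs, divide a cyclically ordered set of $n=t(r+1)$ vertices
into intervals of size $r+1$. Cover the consecutive pairs inside each
interval by distinct $r$-subsets of it. Add an edge formed by its last
$r-1$ vertices and the first vertex of the next interval. A Berge cycle
either stays in one interval or visits all of them, so no length lies
strictly between $r+1$ and $n/(r+1)$. Thus in Theorem~\ref{thm:berge} the
lower end has the right order for $r\le\sqrt n/2$, and so does the
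threshold $\sqrt n$.

For the upper end we follow Zhan~\cite{Zhan} in attaching long paths to the
classes of an independent set and counting the edges of a cycle at each
class. We change the attachment rule so that the class records, modulo $q$,
the number of vertices omitted.

\begin{proposition}[A congruence near the top]\label{prop:top}
Let $d\ge3$, let $q\ge4$ be even, and let $p\ge5$ be odd. There is a
Hamiltonian bipartite graph on $N=qdp$ vertices, with minimum degree at
least $d$, in which every cycle of length $N-t$ with $t\le(p-3)/2$
satisfies $q\mid t$. It has a spanning subgraph that is the incidence graph
of a Hamiltonian $d$-uniform hypergraph on $N/2$ vertices.
\end{proposition}

\begin{proof}
Start with the natural cycle on $\Z/N\Z$. Let $S$ be the set of multiples
of $p$, and give $ip$ the class $i\bmod q$. Each class has $d$ vertices. If
$v\notin S$ is at distance $j$ from its nearest point $ip$ of $S$, join $v$
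to the whole class $i+j-1$. This rule includes the cycle edges at $S$.
Every edge joins an odd and an even vertex, and all degrees are at least
$d$.

Deleting $S$ leaves $|S|$ paths with $p-1$ vertices each. A cycle omitting
$t\le(p-3)/2$ vertices meets all of them. It must therefore contain all of
$S$ and exactly one subpath of each path. If $a$ vertices are omitted at
the end of a path next to $ip$, the new end is at distance
$a+1\le(p-1)/2$ from $ip$. The cycle continues from it to class $i+a$. Each
point of $S$ is next to two of the original ends and receives two edges of
the cycle. Summing the classes over all ends gives $t\equiv0\pmod q$.

For the hypergraph, take the even numbers as vertices. To an odd
$y\notin S$ assign the edge consisting of $y-1,y+1$ and $d-2$ further
neighbors of $y$ in $S$. Its part outside $S$ has at most two vertices and
determines $y$. To an odd $y\in S$ assign $y-1,y+1$ and the vertices $y'+1$
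for $d-2$ other members $y'$ of its class. This edge avoids $S$, and $y-1$
is its only vertex congruent to $-1$ modulo $p$. So the edges are distinct,
and they form a Hamiltonian Berge cycle.
\end{proof}

Take $q=4$ and $d=r$. We obtain a Hamiltonian $r$-uniform hypergraph on
$n=2rp$ vertices with no Berge cycle of length $n-t$ for any odd
$t\le(p-3)/4$. Since $d$ and $p$ can be chosen independently, the upper
error terms in Theorems~\ref{thm:berge} and~\ref{thm:degree} have the right
order for bounded, intermediate and linear degrees.

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $c-\ell$ is even and at least $Kk\ge6b$, so it is a sum of even
numbers from $[6b,22b]$. Apply Proposition~\ref{prop:descent} once for each
summand, always with the prescribed edge as $f$. Every cycle along the way
has length at least $\ell\ge Kk$, as the proposition requires.
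\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:berge}]
The incidence graph of the $n$ vertices and the $c$ cycle edges has at most
$2n$ vertices and a cycle of length $2c$. Put $k=\lceil2n/r\rceil$, so that
$2\le k\le3n/r$. Every $k$-vertex path contains at least
$\lfloor k/2\rfloor\ge k/4$ hyperedges, each of degree at least
$r\ge2n/k$. Thus (b) holds, and Theorem~\ref{thm:main} gives the first
assertion. If $c=n$ and $r\ge K_0\sqrt n$, the incidence graph has more
than $200(2n)^{3/2}$ edges. Theorem~\ref{thm:BS} supplies the Berge lengths
up to $K_0n/r\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Put $k=(2K+1)\alpha$. By Tur\'an's theorem, any $k$ vertices span at least
$k(k/\alpha-1)/2=Kk$ edges, so (a) holds. We may assume that
$c\ge2\alpha+2$. On a longest cycle $v_0v_1\cdots$, two of
$v_0,v_2,\ldots,v_{2\alpha}$ are adjacent. This chord gives a cycle of the
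opposite parity and length more than $c-2\alpha$. Apply
Theorem~\ref{thm:main} to both cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Condition (b) holds with $k=\lceil n/\delta\rceil\le2n/\delta$. If
$\delta\ge K_0\sqrt n$, Theorem~\ref{thm:BS} supplies the even lengths up
to $K_0n/\delta\le\sqrt n$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:berge} and the examples of Section~\ref{sec:sharp}
determine the order of magnitude of both exceptional ranges in
Problem~\ref{prob}. Our constants are very large, and the results say
nothing about uniformity or minimum degree $3$.

Two questions concern the lengths just below $n$.
Proposition~\ref{prop:top} gives gaps of size $q$ down to a depth of order
$n/(q\delta)$. Are the gaps at depth $s\le n/2$ always of size
$O(1+n/(s\delta))$ in a Hamiltonian graph of large minimum degree $\delta$?
For the independence number we know of no obstruction at the top. Keevash
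and Sudakov~\cite{KS} asked whether a Hamiltonian graph must have a cycle
of length $n-1$ once $n/\alpha$ exceeds an absolute constant. Applied
repeatedly to the subgraph induced by a cycle, a positive answer would
extend the range of Theorem~\ref{thm:alpha} up to the circumference.

\end{document}
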